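\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\usepackage[margin=0.9in]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lfrac}{(-\Delta)^{\frac12}}
\newcommand{\PV}{\mathrm{P.V.}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A nonlocal mean field equation in a union of intervals]{Existence and non-existence for a nonlocal\\ mean field equation in a union of intervals}
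\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the problem
$$
\Lfrac u=\lambda\,\frac{\kappa e^u}{\int_I\kappa e^u}\quad\text{in } I,\qquad u=0\quad\text{in }\R\setminus I,
$$
on a union $I$ of $d$ bounded intervals with disjoint closures, for a positive Lipschitz weight $\kappa$. We compute its Leray--Schauder degree and deduce that a solution exists for every $\lambda\in(0,2\pi d)\setminus2\pi\N$. This range is optimal: for each $d$ we exhibit a set on which no other value of $\lambda$ occurs. We also prove that, whatever $I$ and $\kappa$, there is no solution for large $\lambda$, which answers a question of Cozzi and Fern\'andez. The bound holds interval by interval, with a constant independent of $d$. For $\kappa\equiv1$ and two intervals of equal length, a solution exists if and only if $\lambda<4\pi$.
\end{abstract}

\maketitle

\section{Introduction and main results}

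\noindent Let $d\ge1$ and let
$$
I:=\bigcup_{k=1}^d I_k,\qquad I_k:=(c_k-r_k,\,c_k+r_k),
$$
be a union of bounded intervals whose closures are pairwise disjoint. Given $\lambda>0$ and a Lipschitz function $\kappa:\overline I\to(0,+\infty)$, we study the mean field problem
\begin{equation}\label{M}\tag{$M_\lambda$}
\left\{
\begin{aligned}
\Lfrac u&=\lambda\,\frac{\kappa e^u}{\int_I\kappa e^u},&&\text{in } I,\\
u&=0,&&\text{in }\R\setminus I.
\end{aligned}
\right.
\end{equation}
The half-Laplacian is normalized by
$$
\Lfrac u(x)=\frac1\pi\,\PV\int_\R\frac{u(x)-u(z)}{(x-z)^2}\,dz .
$$
By a solution we mean a weak solution in $H^{\frac12}(\R)\cap L^\infty(\R)$. Such a function is continuous in $\R$ and positive in $I$. With $\eps:=\lambda/\int_I\kappa e^u$, it solves the Liouville type problem
\begin{equation}\label{P}\tag{$P_\eps$}
\Lfrac u=\eps\kappa e^u\quad\text{in } I,\qquad u=0\quad\text{in }\R\setminus I,
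\end{equation}
and every solution of \eqref{P} arises in this way. We call $\lambda$ the \emph{mass} of $u$ and
$$
\lambda_k:=\eps\int_{I_k}\kappa e^u
$$
the mass of $I_k$. The purpose of this paper is to find out which masses occur.

\medbreak
The question has a geometric meaning. If $U$ is the harmonic extension of $u$ to the upper half-plane, then $e^{2U}|dz|^2$ is a flat metric that preserves the length element of $\R\setminus I$ and gives $I$ the geodesic curvature $\eps\kappa$. The mass is the total curvature of $I$. We refer to \cite{DMR,CF} for this point of view.

Problem \eqref{M} is also the counterpart on the line of the planar equation
$$
-\Delta u=\lambda\,\frac{\kappa e^u}{\int_\Omega\kappa e^u}\quad\text{in }\Omega\subset\R^2,\qquad u=0\quad\text{on }\partial\Omega,
$$
whose solvability is governed by the topology of the smooth bounded domain $\Omega$. Solutions concentrating at several points, each carrying mass $8\pi$, were built in \cite{BP,dKM,EGP}. By \cite{dKM}, any number of points is possible when $\Omega$ has a hole. Chen and Lin \cite{CL} showed that, for $8\pi m<\lambda<8\pi(m+1)$, the Leray--Schauder degree equals
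\begin{equation}\label{chenlin}
\frac1{m!}\prod_{j=1}^m\big(j-\chi(\Omega)\big).
\end{equation}
Hence a domain with a hole carries solutions for all $\lambda\notin8\pi\N$. In a simply connected domain the mass is instead bounded, as Battaglia \cite{Ba} proved through a conformal change of variables and a Pohozaev identity. See \cite{CLPZ} for a recent extension to other nonlinearities.

Less is known on the line. For $d=1$ and $\kappa\equiv1$, DelaTorre, Hyder, Martinazzi and Sire \cite{DHMS} proved that \eqref{M} is solvable if and only if $\lambda<2\pi$. For $d\ge2$, $\kappa\in C^2(\overline I)$ and each $1\le m\le d$, Cozzi and Fern\'andez \cite{CF} constructed solutions of \eqref{P} that blow up at $m$ points as $\eps\to0$, with mass tending to $2\pi m$. For one pair of distant intervals of equal length, they also excluded solutions of the same form with a large number of blow-up points. They asked whether non-existence can be expressed by a bound on $\lambda$, as it can for one interval. The argument of \cite{DHMS} does not extend to $d\ge2$: the conformal vector fields of the line are quadratic polynomials, and none of them points outwards at four endpoints.

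\medbreak
Our first result identifies the masses that occur on every union of $d$ intervals. Denote by $\G_I$ the inverse of $\Lfrac$ in $I$ with zero exterior data. The solutions of \eqref{M} are the fixed points of the compact map
$$
T_\lambda:C(\overline I)\to C(\overline I),\qquad T_\lambda(u):=\lambda\,\frac{\G_I(\kappa e^u)}{\int_I\kappa e^u}.
$$

\begin{theorem}\label{thm-exist}
\begin{enumerate}[label=$(\roman*)$,leftmargin=*]
\item Let $m\ge0$ be an integer and $2\pi m<\lambda<2\pi(m+1)$. Then the solutions of \eqref{M} lie in a ball $B$ of $C(\overline I)$ and
$$
\deg(\mathrm{Id}-T_\lambda,B,0)=(-1)^m\binom{d-1}{m}.
$$
In particular, \eqref{M} has a solution for every $\lambda\in(0,2\pi d)\setminus2\pi\N$.
\item For every $d$ there is a union of $d$ intervals on which \eqref{M}, with $\kappa\equiv1$, has a solution if and only if $\lambda\in(0,2\pi d)\setminus2\pi\N$.
\end{enumerate}
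\end{theorem}

The degree is the number \eqref{chenlin} with $\chi(I)=d$ in place of $\chi(\Omega)$. It vanishes for $\lambda>2\pi d$, so it gives no information on large masses. These are the object of our second result. For $\rho>1$, we say that $I_k$ is \emph{$\rho$-isolated} if $(c_k-\rho r_k,c_k+\rho r_k)$ meets no other $I_j$, and that $I$ is \emph{$\rho$-separated} if all its intervals are $\rho$-isolated. Every $I$ is $\rho$-separated for some $\rho>1$.

\begin{theorem}\label{thm-bound}
\begin{enumerate}[label=$(\roman*)$,leftmargin=*]
\item For every $\rho>1$ there is a constant $C_\rho$, depending only on $\rho$, such that all solutions on $\rho$-separated sets satisfy
$$
\max_k\lambda_k\le C_\rho\Big(1+\max_k r_k\big\|\kappa'/\kappa\big\|_{L^\infty(I_k)}\Big).
$$
In particular, for any $I$ and $\kappa$, problem \eqref{M} has no solution when $\lambda$ is large.
\item If $I_k$ is $\sqrt2$-isolated and $\log\kappa$ is concave in $I_k$, then $\lambda_k<2\pi$ for every solution.
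\end{enumerate}
\end{theorem}

This answers the question of \cite{CF}, and shows that the theorem of \cite{dKM} has no analogue on any finite union of intervals. For $\kappa\equiv1$, the supremum $\Lambda(I)$ of the masses satisfies
$$
2\pi d\le\Lambda(I)\le C_\rho\,d,\qquad\text{with}\quad\Lambda(I)=2\pi d\quad\text{if }\rho\ge\sqrt2 .
$$
Together with Corollary \ref{cor-compact}, the theorem also describes all sequences of solutions, with no assumption on their mass. Up to a subsequence, either they are bounded, or $\eps\to0$ and $\eps\kappa e^u$ converges to a sum of Dirac masses of weight $2\pi$ at interior points. The number of these points is bounded in terms of $I$ and $\kappa$.

For two intervals of equal length, which is the setting of the non-existence result in \cite{CF}, we obtain the exact range at every distance.

\begin{theorem}\label{thm-two}
Let $0<a<b$, $I=(-b,-a)\cup(a,b)$ and $\kappa\equiv1$. Then \eqref{M} has a solution if and only if $0<\lambda<4\pi$.
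\end{theorem}

\medbreak
Let us describe the proofs. Theorem \ref{thm-bound}\,$(i)$ is a case of an inequality valid for every non-negative nonlinearity (Proposition \ref{prop-general}). If that inequality failed, suitably normalized solutions would converge on one interval to the potential $u$ of a critical measure, in the sense of Mart\'inez-Finkelshtein and Rakhmanov \cite{MFR}. Their quadratic equation for the Cauchy transform shows that the measure has a continuous density, and that $u$ is locally constant wherever this density is positive. The density must then vanish at the last maximum point of $u$. Thus $u$ obeys a maximum principle as if it had no source, and the gaps around the interval turn this principle into a strict contraction.

The degree is computed by switching off the interaction between the intervals, which avoids any expansion of the bubbles. Theorem \ref{thm-bound}\,$(ii)$ rests on the concavity of the potential created by the other intervals. Theorem \ref{thm-two} comes from an explicit formula for a Schwarzian derivative.

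We point out two limitations. The constant $C_\rho$ is obtained by compactness and is not explicit. Also, for a general $I$ we do not decide the solvability at the multiples of $2\pi$ below the bound of Theorem \ref{thm-bound}, or between $2\pi d$ and that bound.

\subsection*{Organization of the paper}
Section \ref{sec-one} rewrites the equation on a single interval and derives a Pohozaev identity. Section \ref{sec-non} proves Theorem \ref{thm-bound}\,$(i)$, and Section \ref{sec-blow} contains the blow-up analysis. Section \ref{sec-sep} treats well separated intervals and proves Theorem \ref{thm-bound}\,$(ii)$. Theorems \ref{thm-exist} and \ref{thm-two} are proved in Sections \ref{sec-deg} and \ref{sec-two}. Appendix \ref{app} lists the known facts (A1)--(A4) that we use.

\section{Reduction to one interval}\label{sec-one}

\noindent Set $J:=(-1,1)$ and $s(x):=\sqrt{1-x^2}$. Unless otherwise indicated, integrals are taken over $J$ or $J\times J$. The Green function and the Green operator of $J$ are
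$$
G(x,y):=2\log\frac{1-xy+s(x)s(y)}{|x-y|},\qquad\G\mu(x):=\frac1{2\pi}\int G(x,y)\,d\mu(y).
$$
We identify functions with the measures they define. A direct computation gives
\begin{equation}\label{green}
0\le G(x,y)\le2\log\frac2{|x-y|},\qquad\partial_xG(x,y)=-\frac{2s(y)}{s(x)(x-y)}.
\end{equation}

The influence of the other intervals will be encoded in a measure. Let $\M_\rho$ be the set of finite non-negative measures on $[-1/\rho,1/\rho]$, and write $\|\nu\|$ for the total mass. For $\nu\in\M_\rho$ we define
$$
w_\nu(x):=\int\frac{s(x)}{1-tx}\,d\nu(t),\qquad
g_\nu(x):=\int\frac{s(t)}{(1-tx)^2}\,d\nu(t),\qquad
\omega_\nu(x):=\int\frac{t-x}{(1-tx)^2}\,d\nu(t),
$$
and
$$
A(\nu):=\frac\pi2\,\max_{x\in\overline J}\,(1-x^2)\,g_\nu(x).
$$
Then $s\,w_\nu'=\omega_\nu$, the function $\omega_\nu$ is holomorphic in the disc $\{|z|<\rho\}$, and
\begin{equation}\label{nubounds}
|w_\nu|+|\omega_\nu|\le C_\rho\|\nu\|\quad\text{in } J,\qquad\|\nu\|\le C_\rho\,g_\nu(0)\le C_\rho A(\nu).
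\end{equation}
Here and below, constants may change from line to line. If $\nu_n\rightharpoonup\nu$ weakly in $\M_\rho$, the three functions converge uniformly in $\overline J$, and so $A(\nu_n)\to A(\nu)$.

\begin{lemma}\label{lem-rep}
Let $I_k$ be $\rho$-isolated, $0\le g\in L^\infty(I)$ and $u=\G_Ig$. Set $\hat u(x):=u(c_k+r_kx)$ and $\mu(x):=r_k\,g(c_k+r_kx)$. Then there is $\nu\in\M_\rho$ such that, in $J$,
\begin{equation}\label{rep}
\hat u=\G\mu+w_\nu,\qquad g_\nu(x)=\frac1\pi\int_{|z|\ge\rho}\frac{\hat u(z)}{(z-x)^2}\,dz .
\end{equation}
Moreover, $w_\nu=\G g_\nu$ for every $\nu\in\M_\rho$.
\end{lemma}

\begin{proof}
Given a bounded $\varphi\ge0$ supported in $\{|z|\ge\rho\}$, let $\nu$ be the image of the measure
$$
\frac{\varphi(z)\,dz}{\pi|z|\sqrt{z^2-1}}
$$
under $z\mapsto1/z$. Then the Poisson integral of $\varphi$ in (A3) is $w_\nu$, and $g_\nu(x)=\frac1\pi\int_\R\varphi(z)(z-x)^{-2}dz$. Since $\hat u$ vanishes for $1\le|z|\le\rho$, the choice $\varphi=\hat u\,\mathbf 1_{\R\setminus J}$ gives \eqref{rep}.

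For any such $\varphi$, the function $w_\nu\mathbf 1_J+\varphi$ is $\frac12$-harmonic in $J$, while $\Lfrac\varphi=-g_\nu$ there. Hence $w_\nu=\G g_\nu$. The measures obtained in this way are weakly dense in $\M_\rho$, so the identity holds for all $\nu\in\M_\rho$.
\end{proof}

By \eqref{nubounds} and the symmetry of $\G_I$, the measure in \eqref{rep} satisfies
\begin{equation}\label{numass}
\|\nu\|\le C_\rho\,r_k\int_{I\setminus I_k}\frac{u(y)}{(y-c_k)^2}\,dy,\qquad\text{where}\quad\int_Iu\le\|\G_I1\|_{L^\infty}\int_Ig .
\end{equation}

Our basic tool is a Pohozaev identity in symmetrized form; compare with \cite{DHMS,DFW}. For $X\in C^1(\overline J)$, define
$$
K_X(x,y):=\frac{X(x)s(y)^2-X(y)s(x)^2}{(x-y)\,s(x)s(y)}.
$$
We have $|K_X|\le C/(s(x)s(y))$, and we will often use the two cases
\begin{equation}\label{kernels}
K_X=\frac{1+xy}{s(x)s(y)}\quad\text{if } X(x)=x,\qquad\quad
K_X=s(x)s(y)\,\frac{Y(x)-Y(y)}{x-y}\quad\text{if } X=s^2Y .
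\end{equation}
We denote by $\Hil$ the Hilbert transform, see (A4), and extend functions on $J$ by zero.

\begin{lemma}\label{lem-poh}
If $s\mu\in L^\infty(J)$, then $v:=\G\mu$ belongs to $W^{1,p}_0(J)$ for all $p<2$, and $s\,v'=-\Hil(s\mu)$. If $\mu\in L^\infty(J)$, then
\begin{equation}\label{poh0}
-\int Xv'\mu=\frac1{2\pi}\iint K_X\,d\mu\,d\mu,\qquad\text{for all } X\in C^1(\overline J).
\end{equation}
\end{lemma}

\begin{proof}
For $\mu\in C_c^\infty(J)$, the formula for $v'$ follows from \eqref{green}. The general case is obtained by approximating $s\mu$ in $L^q$ with $q$ large, because $\Hil$ is bounded in $L^q$ and $1/s\in L^p$ for $p<2$.

If $\mu$ is bounded, then $X\mu/s\in L^{3/2}$ and $s\mu\in L^3$. Therefore
$$
-\int Xv'\mu=\lim_{\eta\to0}\frac1\pi\iint_{|x-y|>\eta}\frac{X(x)s(y)}{s(x)(x-y)}\,\mu(x)\mu(y)\,dx\,dy .
$$
Symmetrizing in $x,y$ and using dominated convergence, we get \eqref{poh0}.
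\end{proof}

We apply the lemma in two situations. In the first, $f:[0,+\infty)\to[0,+\infty)$ is continuous, $F(t):=\int_0^tf$, the weight $\kappa\ge0$ is Lipschitz in $\overline J$, and $0\le u\in C(\overline J)$ satisfies
\begin{equation}\label{locf}
u=\G\mu+w_\nu,\qquad\mu=\kappa f(u),\qquad\nu\in\M_\rho .
\end{equation}
Since $u'\mu=\kappa\,(F(u))'$ and $F(u(\pm1))=0$, identity \eqref{poh0} becomes
\begin{equation}\label{pohf}
\frac1{2\pi}\iint K_X\,d\mu\,d\mu=\int(X\kappa)'F(u)+\int\frac{X\omega_\nu}{s}\,\mu .
\end{equation}
Take $X(x)=x$. By \eqref{kernels}, the double integral is at least $(\int\mu/s)^2$. Using \eqref{nubounds} and Young's inequality, we obtain
\begin{equation}\label{bdry}
\int\mu\le\int\frac\mu s\le C_\rho\big(A(\nu)+\sqrt E\,\big),\qquad\text{where}\quad E:=\int(\kappa+|\kappa'|)F(u).
\end{equation}

In the second situation, $\eps>0$, the function $\ell$ is absolutely continuous in $\overline J$, and $v\in C(\overline J)$ satisfies
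\begin{equation}\label{loce}
v=\G\mu,\qquad\mu=\eps e^{\ell+v}.
\end{equation}
Now $\mu'=(\ell'+v')\mu$, so that
\begin{equation}\label{pohe}
\frac1{2\pi}\iint K_X\,d\mu\,d\mu+X(1)\mu(1)-X(-1)\mu(-1)=\int(X'+X\ell')\,\mu .
\end{equation}

\section{The non-existence result}\label{sec-non}

\noindent We prove here the following estimate, of which Theorem \ref{thm-bound}\,$(i)$ is a special case.

\begin{proposition}\label{prop-general}
Let $I$ be $\rho$-separated, $\kappa\ge0$ be Lipschitz in $\overline I$, and $f:[0,+\infty)\to[0,+\infty)$ be continuous, with $F(t)=\int_0^tf$. If $u\ge0$ is a bounded solution of $u=\G_I(\kappa f(u))$, then
$$
\max_k\Big(\int_{I_k}\kappa f(u)\Big)^2\le C_\rho\,\max_k\int_{I_k}\big(\kappa+r_k|\kappa'|\big)F(u),
$$
with $C_\rho$ depending only on $\rho$.
\end{proposition}

The main step is a maximum principle for limits of solutions with negligible $E$.

\begin{lemma}\label{lem-max}
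Let $u_n$ satisfy \eqref{locf} with data $\kappa_n$, $f_n$ and $\nu_n\in\M_\rho$. Suppose that $A(\nu_n)\le\theta$ and that the quantities $E_n$ in \eqref{bdry} tend to $0$. Then a subsequence of $(u_n)$ converges weakly in $L^1(J)$ to a function $u\le\theta$.
\end{lemma}

\begin{proof}
By \eqref{nubounds} and \eqref{bdry}, we may assume that $\nu_n\rightharpoonup\nu$, with $A(\nu)\le\theta$, and that $\mu_n\rightharpoonup\mu$ as measures on $\overline J$, with $\mu(\{\pm1\})=0$. For $\varphi\in L^\infty(J)$ we have $\int\varphi\,\G\mu_n=\int\G\varphi\,d\mu_n$ and $\G\varphi\in C(\overline J)$. Hence $u_n$ converges weakly in $L^1(J)$ to $u:=\G\mu+w_\nu$.

\medbreak
\noindent\textbf{Step 1:} \textit{Structure of the limit.} Set $\sigma:=s\mu$ and $\omega:=\omega_\nu$. We pass to the limit in \eqref{pohf} with $X=s^2Y$. The term containing $F$ is $O(E_n)$, so \eqref{kernels} gives
$$
\frac1{2\pi}\iint\frac{Y(x)-Y(y)}{x-y}\,d\sigma(x)\,d\sigma(y)=\int Y\omega\,d\sigma,\qquad\text{for all } Y\in C^1(\overline J;\mathbb C).
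$$
Following \cite{MFR}, we take $Y(x)=1/(z-x)$, with $|z|<\rho$ and $z\notin\overline J$. In terms of
$$
\mathcal C(z):=\frac1\pi\int\frac{d\sigma(x)}{z-x},
$$
the left-hand side is $\frac\pi2\mathcal C(z)^2$, and the identity reads
\begin{equation}\label{quad}
\big(\mathcal C(z)-\omega(z)\big)^2=Q(z),\qquad Q(z):=\omega(z)^2-\frac2\pi\int\frac{\omega(z)-\omega(x)}{z-x}\,d\sigma(x).
\end{equation}
The function $Q$ is holomorphic in the whole disc $\{|z|<\rho\}$ and real on $(-\rho,\rho)$. In particular, $\mathcal C$ is bounded near $\overline J$. As $-\im\mathcal C$ is the Poisson integral of $\sigma$ in the upper half-plane, $\sigma$ has a bounded density, and the boundary values of $\mathcal C$ are $\Hil\sigma-i\sigma$.

Lemma \ref{lem-poh} now shows that $u\in W^{1,p}_0(J)$ for $p<2$, and that $su'=\omega-\Hil\sigma$. So \eqref{quad} becomes $s^2(u'+i\mu)^2=Q$ a.e.\ in $J$. Since $Q$ is real and $\mu\ge0$, we conclude that
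\begin{equation}\label{structure}
s\mu=\sqrt{\max\{-Q,0\}},\qquad s|u'|=\sqrt{\max\{Q,0\}},\qquad\text{a.e.\ in } J.
\end{equation}

\medbreak
\noindent\textbf{Step 2:} \textit{The maximum of $u$.} Extend $u$ by zero outside $J$. By Lemma \ref{lem-rep} we have $u=\G(\mu+g_\nu)$, and by \eqref{structure} the function $\mu$ is locally H\"older continuous in $J$. Thus, by (A2), the equation $\Lfrac u=\mu+g_\nu$ holds at every point of $J$.

We may suppose that $\max u>0$. Let $x_0\in J$ be the largest maximum point. If $Q(x_0)<0$, then \eqref{structure} makes $u$ constant near $x_0$, against the choice of $x_0$. Hence $Q(x_0)\ge0$ and $\mu(x_0)=0$. It follows that
$$
g_\nu(x_0)=\frac1\pi\int_\R\frac{u(x_0)-u(z)}{(z-x_0)^2}\,dz\ge\frac{u(x_0)}\pi\int_{|z|>1}\frac{dz}{(z-x_0)^2}=\frac{2u(x_0)}{\pi(1-x_0^2)}.
$$
Therefore $u(x_0)\le A(\nu)\le\theta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-general}]
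Fix an integer $N=N(\rho)$ so large that
$$
\theta:=\frac1\rho\Big(1+\frac2{N(\rho-1)}\Big)^2<1 .
$$
Divide each $I_j$ into $N$ cells of equal length, and let $M$ be the largest of the averages of $u$ over all cells. By Lemma \ref{lem-rep}, the rescaling of $u$ on $I_k$ satisfies \eqref{locf} with weight $r_k\kappa(c_k+r_kx)$ and some $\nu_k\in\M_\rho$. The corresponding quantities in \eqref{bdry} are
$$
\int\mu=\int_{I_k}\kappa f(u),\qquad E=E_k:=\int_{I_k}\big(\kappa+r_k|\kappa'|\big)F(u).
$$

We first show that
\begin{equation}\label{contraction}
A(\nu_k)\le\theta M,\qquad\text{for all } k.
\end{equation}
A cell $D\subset I_j$, with $j\ne k$, has length $2r_j/N$ and lies at distance at least $(\rho-1)r_j$ from $I_k$. So, for $x\in I_k$, the maximum of $(z-x)^{-2}$ over $z\in D$ is at most $\rho\theta$ times its minimum. This gives
$$
\int_D\frac{u(z)}{(z-x)^2}\,dz\le\rho\theta M\int_D\frac{dz}{(z-x)^2}.
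$$
We sum over the cells and rescale. By \eqref{rep}, for $x\in J$,
$$
\frac\pi2(1-x^2)\,g_{\nu_k}(x)\le\rho\theta M\,\frac{1-x^2}2\int_{|z|\ge\rho}\frac{dz}{(z-x)^2}=\theta M\,\frac{\rho^2(1-x^2)}{\rho^2-x^2}\le\theta M,
$$
which is \eqref{contraction}.

Next, we claim that
\begin{equation}\label{claim}
M^2\le C_\rho\max_kE_k .
\end{equation}
Otherwise, there is a sequence of $\rho$-separated sets, weights, nonlinearities and solutions for which $M>0$ and $M^{-2}\max_kE_k\to0$. Replacing $u$ by $u/M$ and $f$ by $f(M\,\cdot)/M$ divides each $E_k$ by $M^2$, so we may assume that $M=1$. For each term of the sequence, rescale to $J$ an interval containing a cell of average $1$. Along a subsequence, this cell is a fixed subinterval of $J$. By \eqref{contraction} and Lemma \ref{lem-max}, the rescaled solutions converge weakly, up to a further subsequence, to a function bounded by $\theta<1$. Its average over the cell is $1$, a contradiction.

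The proposition follows from \eqref{bdry}, \eqref{contraction} and \eqref{claim}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-bound}\,$(i)$]
Take $f(t)=\eps e^t$. Then $F\le f$, and Proposition \ref{prop-general} gives
\[
\max_k\lambda_k^2\le C_\rho\Big(1+\max_kr_k\|\kappa'/\kappa\|_{L^\infty(I_k)}\Big)\max_k\lambda_k .\qedhere
\]
\end{proof}

\section{Blow-up analysis}\label{sec-blow}

\noindent This section describes sequences of solutions with bounded mass. We combine \eqref{pohe} with the symmetrization method (see \cite{Su}) and the estimate of Brezis and Merle \cite{BM}. Related one-dimensional results are in \cite{DMR,DHMS}.

\begin{proposition}\label{prop-blow}
Let $v_n$ satisfy \eqref{loce} with data $\eps_n,\ell_n$. Suppose that, for some $L>0$,
$$
|\ell_n|+s|\ell_n'|\le L\quad\text{a.e.\ in } J,\qquad\int\mu_n\le L .
$$
Then, up to a subsequence, one of the following holds:
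\begin{enumerate}[label=$(\alph*)$]
\item $(v_n)$ is bounded in $C(\overline J)$;
\item $\eps_n\to0$, and there is a finite non-empty set $\Sigma\subset J$ such that $\mu_n\rightharpoonup2\pi\sum_{\xi\in\Sigma}\delta_\xi$ on $\overline J$ and $(v_n)$ is bounded on compact subsets of $\overline J\setminus\Sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $v_n\ge0$, the sequence $(\eps_n)$ is bounded. From \eqref{pohe} with $X(x)=x$ we get
$$
\frac1{2\pi}\Big(\int\frac{\mu_n}s\Big)^2\le L+L\int\frac{\mu_n}s ,
$$
so that $\int\mu_n/s$ is bounded. Hence, up to a subsequence, $\mu_n\rightharpoonup\mu$ on $\overline J$, with $\mu(\{\pm1\})=0$. Let $\Sigma\subset J$ be the set of atoms of $\mu$.

Fix $\xi\in\Sigma$ and $\chi\in C_c^\infty(J)$ equal to $1$ near $0$. For small $r$, let $X_r(x):=(x-\xi)\chi((x-\xi)/r)$. By \eqref{kernels}, the kernels $K_{X_r}$ are continuous and uniformly bounded. As $r\to0$, they converge pointwise to the indicator function of $\{(\xi,\xi)\}$. Similarly, the functions $X_r'$ are uniformly bounded and converge pointwise to the indicator function of $\{\xi\}$, while $|X_r\ell_n'|\le Cr$. Letting $n\to\infty$ and then $r\to0$ in \eqref{pohe}, we find $\mu(\{\xi\})^2=2\pi\mu(\{\xi\})$. Thus every atom has weight $2\pi$, and $\Sigma$ is finite.

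Now let $x_0\in\overline J\setminus\Sigma$, and write $D_r:=\overline J\cap(x_0-r,x_0+r)$. For some $r>0$ and all large $n$, we have $\mu_n(D_{4r})\le\pi/4$. By \eqref{green} and Jensen's inequality, for $x\in D_{2r}$,
$$
e^{2v_n(x)}\le C\exp\Big(\frac2\pi\int_{D_{4r}}\log\frac2{|x-y|}\,d\mu_n(y)\Big)\le\frac C{\mu_n(D_{4r})}\int_{D_{4r}}\frac{d\mu_n(y)}{|x-y|^{1/2}} .
$$
So $(\mu_n)$ is bounded in $L^2(D_{2r})$. By \eqref{green} again, $(v_n)$ is bounded in $D_r$. If $\Sigma$ is empty, this proves $(a)$.

If instead $\xi\in\Sigma$, lower semicontinuity gives $\liminf v_n(x)\ge G(x,\xi)$ for $x\in J$. As $e^{G(x,\xi)}\ge c|x-\xi|^{-2}$ near $\xi$, Fatou's lemma yields $\int e^{v_n}\to+\infty$. Hence $\eps_n\to0$. Then $\mu_n\to0$ locally uniformly in $\overline J\setminus\Sigma$, and $(b)$ holds.
\end{proof}

We shall need the corresponding statement on $I$ along a homotopy. Let $\G^0$ be the operator acting as $\G_{I_k}$ on each $I_k$ separately. For $\tau\in[0,1]$, set
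\begin{equation}\label{homotopy}
\G^\tau:=(1-\tau)\G^0+\tau\G_I,\qquad\kappa_\tau:=r_k^{\tau-1}\kappa^\tau\quad\text{in } I_k .
\end{equation}
The value $\tau=1$ corresponds to the original problem.

\begin{corollary}\label{cor-compact}
Let $u_n\in C(\overline I)$ satisfy $u_n=\G^{\tau_n}g_n$, with $g_n=\eps_n\kappa_{\tau_n}e^{u_n}$, $\eps_n>0$ and $\int_Ig_n$ bounded. Then, up to a subsequence, either $(u_n)$ is bounded in $C(\overline I)$, or $\eps_n\to0$ and
$$
g_n\rightharpoonup2\pi\sum_{j=1}^m\delta_{\xi_j}\quad\text{on }\overline I,
$$
for some $m\ge1$ and distinct points $\xi_j\in I$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{lem-rep} to $\G_Ig_n$. The rescaling of $u_n$ on $I_k$ is $v_n+\tau_nw_{\nu_n}$, where $v_n$ solves \eqref{loce} with
$$
\ell_n(x)=\tau_n\Big(\log\big(r_k\kappa(c_k+r_kx)\big)+w_{\nu_n}(x)\Big).
$$
By \eqref{numass}, the sequence $\|\nu_n\|$ is bounded, so Proposition \ref{prop-blow} applies on every interval. If $(a)$ holds on all of them, then $(u_n)$ is bounded. Otherwise $\eps_n\to0$, and $g_n\to0$ uniformly on the intervals where $(a)$ holds.
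\end{proof}

\section{Well separated intervals}\label{sec-sep}

\noindent The following estimates measure the distance between the mass of an interval and the set $\{0,2\pi\}$.

\begin{proposition}\label{prop-sep}
Let $v$ satisfy \eqref{loce} and set $\alpha:=\int\mu$.
\begin{enumerate}[label=$(\roman*)$]
\item If $\ell$ is concave, then $\alpha(2\pi-\alpha)\ge4\pi\sqrt{\mu(-1)\mu(1)}$. In particular, $\alpha<2\pi$.
\item If $\ell=w_\nu$, with $\nu\in\M_{\sqrt2}$ and $\|\nu\|\le L$, then
$$
4\pi\eps\le\alpha(2\pi-\alpha)\le C_L\,\eps,
$$
with $C_L$ depending only on $L$.
\end{enumerate}
\end{proposition}

The number $\sqrt2$ comes from the next lemma.

\begin{lemma}\label{lem-concave}
If $\nu\in\M_{\sqrt2}$, then $w_\nu$ is concave in $J$.
\end{lemma}

\begin{proof}
We compute
$$
\frac{d^2}{dx^2}\,\frac{s(x)}{1-tx}=-\,\frac{1-2t^2+3t^2x^2-2tx^3}{s(x)^3(1-tx)^3}.
$$
The numerator is at least $1-2t^2+(3t^2-2|t|)x^2$. This is an affine function of $x^2\in[0,1]$, with end values $1-2t^2\ge0$ and $(1-|t|)^2\ge0$.
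\end{proof}

We will test \eqref{pohe} with the conformal vector fields
\begin{equation}\label{Xxi}
X_\xi(x):=\frac{(x-\xi)(1-\xi x)}{1-\xi^2}=(x-\xi)-\frac{p_\xi}2(x-\xi)^2,\qquad p_\xi:=\frac{2\xi}{1-\xi^2},\quad\xi\in J.
\end{equation}
Set $\beta(x):=\sqrt{(1+x)/(1-x)}$. The fields $(1+x)^2$, $-(1-x)^2$ and $1-x^2$ have kernels $2\beta(x)\beta(y)$, $2/(\beta(x)\beta(y))$ and $0$, respectively. Since $X_\xi(1)=\beta(\xi)^{-2}$ and $X_\xi(-1)=-\beta(\xi)^2$, linearity gives
\begin{equation}\label{Kxi}
K_{X_\xi}=\frac12\Big(\Theta+\frac1\Theta\Big)\ge1,\qquad\Theta:=\frac{\beta(x)\beta(y)}{\beta(\xi)^2}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop-sep}]
$(i)$ Let $\xi\in J$ be a maximum point of $\ell(x)+\log(1-x^2)$. Then $p_\xi$ lies between the one-sided derivatives of $\ell$ at $\xi$. By concavity, $(\ell'(x)-p_\xi)(x-\xi)\le0$ a.e. As $X_\xi$ has the sign of $x-\xi$, we deduce from \eqref{Xxi} that
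$$
X_\xi'+X_\xi\ell'\le X_\xi'+p_\xi X_\xi=1-\frac{p_\xi^2}2(x-\xi)^2\le1 .
$$
Hence, by \eqref{pohe} and \eqref{Kxi},
$$
\alpha-\frac{\alpha^2}{2\pi}\ge\beta(\xi)^{-2}\mu(1)+\beta(\xi)^2\mu(-1)\ge2\sqrt{\mu(-1)\mu(1)}.
$$

$(ii)$ The lower bound follows from $(i)$ and Lemma \ref{lem-concave}, because $\mu(\pm1)=\eps$. Suppose that $\alpha(2\pi-\alpha)/\eps\to+\infty$ along a sequence, whose index we omit. Then $\eps\to0$. Alternative $(a)$ of Proposition \ref{prop-blow} would give $\alpha\le C\eps$, so $(b)$ holds. Since $\alpha<2\pi$, the set $\Sigma$ is a single point $x_*$. Moreover, $\mu\le C_U\,\eps$ outside any given neighbourhood $U$ of $x_*$.

Let $\xi$ be the barycentre of $\mu$, and set $\zeta(x):=x-\xi$ and $V:=\int\zeta^2\mu$. Then $\int\zeta\mu=0$, $\xi\to x_*$ and $V\to0$. We first estimate $V$. By \eqref{kernels}, identity \eqref{pohe} with $X=s^2\zeta^3$ reads
$$
\frac1\pi\int s\mu\int s\zeta^2\mu+\frac1{2\pi}\Big(\int s\zeta\mu\Big)^2=\int\big(3s^2\zeta^2+O(|\zeta|^3)\big)\mu .
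$$
Here $\int s\zeta\mu=\int(s-s(\xi))\zeta\mu=O(V)$. Therefore
$$
\int\zeta^2\Big(3s^2-\frac s\pi\int s\mu-C|\zeta|\Big)\mu\le CV^2 .
$$
As $\int s\mu\to2\pi s(x_*)$, the expression in brackets is eventually larger than $s(x_*)^2/2$ in a fixed neighbourhood of $x_*$. It is bounded elsewhere, and there $\mu\le C\eps$. Thus $V\le C\eps+CV^2$, which gives $V\le C\eps$. Using again that $\mu\le C\eps$ near $\pm1$, we obtain
\begin{equation}\label{variance}
\int\frac{\zeta^2}s\,\mu\le C\eps,\qquad\int\frac\mu s\le C .
\end{equation}

Finally, we write \eqref{pohe} with $X=X_\xi$ as
$$
\alpha-\frac{\alpha^2}{2\pi}=O(\eps)+\frac1{2\pi}\iint(K_{X_\xi}-1)\,d\mu\,d\mu-\int(X_\xi'+X_\xi\ell'-1)\,\mu .
$$
The functions $\ell=w_\nu$ are uniformly smooth on compact subsets of $J$, and $|\ell'|\le C/s$. Hence, by \eqref{Xxi}, \eqref{Kxi} and Taylor's formula at $\xi$,
$$
K_{X_\xi}-1\le C\,\frac{\zeta(x)^2+\zeta(y)^2}{s(x)s(y)},\qquad X_\xi'+X_\xi\ell'-1=\big(\ell'(\xi)-p_\xi\big)\zeta+O\Big(\frac{\zeta^2}s\Big).
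$$
The term linear in $\zeta$ integrates to zero. So \eqref{variance} gives $\alpha(2\pi-\alpha)\le C\eps$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-bound}\,$(ii)$]
By Lemma \ref{lem-rep}, the problem on $I_k$ takes the form \eqref{loce}, with $\ell(x)=\log(r_k\kappa(c_k+r_kx))+w_\nu(x)$ and $\nu\in\M_{\sqrt2}$. This function is concave by Lemma \ref{lem-concave}, and Proposition \ref{prop-sep}\,$(i)$ applies.
\end{proof}

\section{Computation of the degree}\label{sec-deg}

\noindent In this section we prove Theorem \ref{thm-exist}. We use only the standard properties of the Leray--Schauder degree: homotopy invariance, excision, additivity and the product formula.

\begin{proof}[Proof of Theorem \ref{thm-exist}\,$(i)$]
\textbf{Step 1:} \textit{Decoupling.} With the notation \eqref{homotopy}, consider the compact homotopy
$$
u\longmapsto\lambda\,\frac{\G^\tau(\kappa_\tau e^u)}{\int_I\kappa_\tau e^u},\qquad\tau\in[0,1].
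$$
Since $\lambda\notin2\pi\N$, Corollary \ref{cor-compact} bounds its fixed points uniformly in $\tau$. So it suffices to compute the degree for $\tau=0$. After rescaling every interval to $J$, we are left with the map
$$
\mathbf v\longmapsto\mathbf v-\frac\lambda{Z(\mathbf v)}\,\G(e^{\mathbf v}),\qquad Z(\mathbf v):=\sum_{k=1}^d\int e^{v_k},
$$
where $\mathbf v=(v_1,\dots,v_d)\in C(\overline J)^d$ and $\G(e^{\mathbf v})$ is understood componentwise.

\medbreak
\noindent\textbf{Step 2:} \textit{One interval.} Let $\Phi_\eps(v):=v-\eps\,\G(e^v)$, and denote by $B_R$ the open ball of radius $R$ in $C(\overline J)$. By Proposition \ref{prop-sep}\,$(i)$ with $\ell=0$, all zeros of $\Phi_\eps$ have mass $\eps\int e^v<2\pi$, and there are none when $\eps>\pi/4$. Given $\eps_0\in(0,1/3)$, Proposition \ref{prop-blow} provides $R>1$ such that all zeros with $\eps\ge\eps_0$ lie in $B_R$. Increasing $\eps$, we find $\deg(\Phi_{\eps_0},B_R,0)=0$.

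On the other hand, $\G1=s\le1$, so $v\mapsto\eps\,\G(e^v)$ maps $\overline{B_1}$ into $B_1$ for $0\le\eps<1/3$. Hence
\begin{equation}\label{degrees}
\deg(\Phi_{\eps_0},B_1,0)=1,\qquad\deg(\Phi_{\eps_0},B_R\setminus\overline{B_1},0)=-1 .
\end{equation}
We call a zero \emph{small} if it lies in $B_1$, and \emph{large} otherwise. As $\eps\to0$, the masses of the small zeros tend uniformly to $0$. Those of the large zeros tend uniformly to $2\pi$, by Proposition \ref{prop-blow}, because in alternative $(a)$ we would have $v\to0$.

\medbreak
\noindent\textbf{Step 3:} \textit{Freezing $\eps$.} By Step 2, we can fix $\eps_0\in(0,1/3)$ with the following property. If $\eps\le\eps_0$ and $v_1,\dots,v_d$ are zeros of $\Phi_\eps$, exactly $j$ of which are large, then
\begin{equation}\label{count}
\eps Z(\mathbf v)<\lambda\quad\text{if } j\le m,\qquad\eps Z(\mathbf v)>\lambda\quad\text{if } j>m .
\end{equation}
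Let $R$ be as in Step 2. For $t\in[0,1]$, define
$$
\Psi_t(\mathbf v):=\mathbf v-\eps_t(\mathbf v)\,\G(e^{\mathbf v}),\qquad\eps_t(\mathbf v):=(1-t)\frac\lambda{Z(\mathbf v)}+t\min\Big\{\eps_0,\frac\lambda{Z(\mathbf v)}\Big\},
$$
where $\eps_t(\mathbf v)$ always denotes this function of $\mathbf v$. Suppose that $\Psi_t(\mathbf v)=0$. If $\lambda/Z(\mathbf v)\le\eps_0$, then $\eps_t(\mathbf v)=\lambda/Z(\mathbf v)$, which contradicts \eqref{count}. So $\eps_0Z(\mathbf v)<\lambda$ and $\eps_t(\mathbf v)\ge\eps_0$, whence $\mathbf v\in(B_R)^d$.

The degree we want is therefore that of $\Psi_1$ in $(B_R)^d$. All zeros of $\Psi_1$ lie in the open set $\{\eps_0Z<\lambda\}$, and there $\Psi_1=\Phi_{\eps_0}\times\dots\times\Phi_{\eps_0}$. By \eqref{count}, they are exactly the $d$-tuples of zeros of $\Phi_{\eps_0}$ with at most $m$ large entries. Using \eqref{degrees}, excision and the product formula, we conclude that the degree equals
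\[
\sum_{j=0}^m(-1)^j\binom dj=(-1)^m\binom{d-1}m .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-exist}\,$(ii)$]
Take $c_k=4k$, $r_1=1$ and $r_2=\dots=r_d=r$, with $r\in(0,1)$ to be chosen. This set is $2$-separated. By part $(i)$, we only need to show that the mass of any solution belongs to $(0,2\pi d)\setminus2\pi\N$. Theorem \ref{thm-bound}\,$(ii)$ gives $\lambda_k<2\pi$ for all $k$, and so $\lambda<2\pi d$.

On $I_k$ the problem takes the form \eqref{loce}, with $\eps r_k$ in place of $\eps$ and $\ell=w_{\nu_k}$. By comparison with the interval $(0,4d+4)$, we have $\G_I1\le2d+2$. Hence, by \eqref{numass}, $\|\nu_k\|$ is bounded by a constant depending only on $d$. Proposition \ref{prop-sep}\,$(ii)$ then yields
$$
\dist(\lambda_1,2\pi\Z)\ge2\eps,\qquad\dist(\lambda_k,2\pi\Z)\le C_d\,r\eps\quad\text{for } k\ge2 .
$$
If $d\,C_d\,r<2$, the sum $\lambda=\lambda_1+\dots+\lambda_d$ cannot belong to $2\pi\Z$.
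\end{proof}

\begin{remark}
For $1\le m\le d$, the degree jumps by $(-1)^m\binom dm\ne0$ as $\lambda$ crosses $2\pi m$. So there is an unbounded sequence of solutions whose masses tend to $2\pi m$. By Corollary \ref{cor-compact}, it concentrates at $m$ points. Thus the blow-up found in \cite{CF} occurs for all positive Lipschitz weights.
\end{remark}

\section{Two intervals of equal length}\label{sec-two}

\noindent Throughout this section, $I=(-b,-a)\cup(a,b)$, $\kappa\equiv1$, and $u$ is a solution of \eqref{P} of mass $\lambda$. Theorem \ref{thm-two} will follow from the next result, which also excludes two blow-up points in the same interval.

\begin{proposition}\label{prop-two}
If $\lambda\ge27\pi/8$, then both intervals have mass less than $2\pi$.
\end{proposition}

We set
$$
\mu:=\eps e^u\ \text{ in }\overline I,\qquad\bar x:=\frac1\lambda\int_It\,\mu(t)\,dt,\qquad R(z):=(z^2-a^2)(z^2-b^2).
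$$
Note that $R<0$ in $I$. The function $u$ is smooth in $I$ by (A2), and it belongs to $W^{1,3/2}(\R)$ by Lemmas \ref{lem-rep} and \ref{lem-poh}. Hence
$$
h(z):=\frac1{\pi i}\int_I\frac{u'(t)}{t-z}\,dt=\frac1{\pi i}\int_I\frac{u(t)}{(t-z)^2}\,dt
$$
belongs to the Hardy space $H^{3/2}$ of the upper half-plane, and is smooth up to $\R\setminus\partial I$. By (A4),
\begin{equation}\label{hvalues}
h=u'+i\mu\quad\text{in } I,\qquad\quad\operatorname{Re}h=0\ \text{ and }\ \im h<0\quad\text{in }\R\setminus\overline I .
\end{equation}

\begin{lemma}\label{lem-P}
There is a real polynomial $P(z)=z^2+2\bar xz+P(0)$ such that
\begin{equation}\label{hsquare}
h(z)^2=\frac2\pi\int_I\frac{\mu(t)}{(t-z)^2}\,dt-\frac{2\lambda}\pi\,\frac{P(z)}{R(z)}.
\end{equation}
Moreover, $P>0$ on $\partial I$ and
\begin{equation}\label{Plower}
\sum_{z_0\in\partial I}\sqrt{P(z_0)}>\sqrt{\frac2{\pi\lambda}}\int_IW\mu,\qquad\text{where}\quad W(t):=\frac{(b^2-a^2)|t|}{\sqrt{|R(t)|}}.
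\end{equation}
\end{lemma}

\begin{proof}
Let $\sqrt R$ be the branch in the upper half-plane that behaves like $z^2$ at infinity. It is real on $\R\setminus I$ and equals $i\sgn(t)\sqrt{|R(t)|}$ on $I$. The function $\psi:=ih\sqrt R$ satisfies $\psi=\psi_\infty+O(1/z)$ at infinity, with $\psi_\infty:=\frac1\pi\int_Iu$. Thus $\psi-\psi_\infty\in H^{3/2}$, and \eqref{hvalues} and (A4) give
$$
\psi(z)=\psi_\infty+\frac1\pi\int_I\frac{\sgn(t)\sqrt{|R(t)|}\,\mu(t)}{z-t}\,dt .
$$
The numerator, extended by zero, is H\"older continuous in $\R$. So $\psi$ is bounded and continuous in the closed half-plane, and it is real on $\partial I$. Evaluating the formula at the four endpoints, we find
\begin{equation}\label{psisum}
\psi(b)+\psi(-b)-\psi(a)-\psi(-a)=\frac2\pi\int_IW\mu .
\end{equation}

Next, $Rh^2+\psi_\infty^2=\psi_\infty^2-\psi^2$ also belongs to $H^{3/2}$. Its imaginary part vanishes on $\R\setminus I$, and equals $2Ru'\mu=2R\mu'$ on $I$. Therefore
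$$
R(z)h(z)^2=-\psi_\infty^2+\frac2\pi\int_I\frac{R(t)\mu'(t)}{t-z}\,dt .
$$
Since $\mu=\eps$ on $\partial I$, an integration by parts gives
\begin{equation}\label{parts}
\int_I\frac{\mu(t)}{(t-z)^2}\,dt=\int_I\frac{\mu'(t)}{t-z}\,dt+\eps\sum_{z_0\in\partial I}\frac{\sgn R'(z_0)}{z-z_0}.
\end{equation}
As $(R(t)-R(z))/(t-z)$ is a polynomial, the last two formulas show that \eqref{hsquare} holds for some real polynomial $P$. At infinity we have $h^2=O(z^{-4})$ and $R=z^4+O(z^2)$, while the integral in \eqref{hsquare} is $\lambda z^{-2}+2\lambda\bar xz^{-3}+O(z^{-4})$. This gives the stated form of $P$.

Finally, multiply \eqref{hsquare} by $R(z)$ and let $z$ tend vertically to $z_0\in\partial I$. By dominated convergence, the term with $\mu'$ in \eqref{parts} does not contribute. We obtain
$$
\frac{2\lambda}\pi P(z_0)=\psi(z_0)^2+\frac{2\eps}\pi|R'(z_0)|>\psi(z_0)^2 .
$$
Together with \eqref{psisum}, this proves \eqref{Plower}.
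\end{proof}

\begin{lemma}\label{lem-positive}
If $\lambda\ge27\pi/8$, then $P>0$ in $\R$.
\end{lemma}

\begin{proof}
We first check that
\begin{equation}\label{Wlower}
W(t)\ge\frac4{3\sqrt3}\,(b+|t|),\qquad\text{for all } t\in I.
\end{equation}
We may take $t>0$. Since $2\sqrt{|R(t)|}\le b^2-a^2$, we have $W(t)\ge2t$. For $t\ge b/\sqrt2$ this is at least $2(b+t)/(1+\sqrt2)$, which implies \eqref{Wlower}. For $t\le b/\sqrt2$, we use that
$$
(b^2-a^2)^2t^2-b^4(t^2-a^2)=a^2\big(b^4-2b^2t^2+a^2t^2\big)\ge0 .
$$
Hence $W(t)^2\ge b^4/(b^2-t^2)$, and \eqref{Wlower} follows from $(b+t)^3(b-t)\le27b^4/16$.

Suppose now that $P$ has a real zero. Then $P(x)\le(x+\bar x)^2$ for all real $x$, and so
$$
\sum_{z_0\in\partial I}\sqrt{P(z_0)}\le\sum_{z_0\in\partial I}|z_0+\bar x|=2b+2\max\{a,|\bar x|\}\le\frac2\lambda\int_I(b+|t|)\,\mu(t)\,dt .
$$
Comparing with \eqref{Plower} and \eqref{Wlower}, we get $4/(3\sqrt3)<\sqrt{2\pi/\lambda}$, that is, $\lambda<27\pi/8$.
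\end{proof}

The conclusion uses the classical link between the Schwarzian derivative and the oscillation of solutions of linear equations; see Nehari \cite{Ne}.

\begin{proof}[Proof of Proposition \ref{prop-two}]
By (A4) we have $h'(z)=\frac1\pi\int_\R\im h(t)\,(t-z)^{-2}dt$. When we subtract half of \eqref{hsquare}, the integrals over $I$ cancel. Hence, for $x\in I$,
$$
S(x):=h'(x)-\frac12h(x)^2=\frac\lambda\pi\,\frac{P(x)}{R(x)}+\frac1\pi\int_{\R\setminus I}\frac{\im h(t)}{(t-x)^2}\,dt .
$$
By Lemma \ref{lem-positive} and \eqref{hvalues}, the function $S$ is real and negative in $I$.

Let $x_0$ be the left endpoint of one of the two intervals. On that interval, $Y(x):=\exp\big({-\frac12}\int_{x_0}^xh\big)$ solves $Y''=-\frac12SY$. As $S$ is real, the same equation holds for
$$
y(x):=-\im Y(x)=e^{-u(x)/2}\sin\Big(\frac12\int_{x_0}^x\mu\Big).
$$
If the interval had mass at least $2\pi$, its closure would contain a point $x_1$ with $\int_{x_0}^{x_1}\mu=2\pi$. Then $y$ would be positive and convex in $(x_0,x_1)$, and would tend to zero at both ends. This is impossible.
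\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-two}]
By Proposition \ref{prop-two}, every solution has mass less than $4\pi$. Conversely, let $0<\lambda<4\pi$. The map $T_\lambda$ preserves even functions. An even solution of $u=tT_\lambda(u)$, with $t\in(0,1]$, has mass at most $\lambda/2<2\pi$ on each interval. By Corollary \ref{cor-compact}, these solutions are uniformly bounded. The Leray--Schauder fixed point theorem then gives an even solution of \eqref{M}.
\end{proof}

\appendix

\section{Known facts on the half-Laplacian and the Hilbert transform}\label{app}

\noindent For (A1) and (A2) we refer to \cite{RS} and \cite[Appendix A]{CF}, for (A3) to \cite{Bu}, and for (A4) to \cite[Chapters II and III]{Ga}.

\begin{enumerate}[label=(A\arabic*),leftmargin=*,itemsep=4pt]
\item For $g\in L^\infty(I)$, the problem $\Lfrac u=g$ in $I$, $u=0$ in $\R\setminus I$, has a unique weak solution $\G_Ig\in H^{\frac12}(\R)$, and $\|\G_Ig\|_{C^{0,1/2}(\R)}\le C_I\|g\|_{L^\infty(I)}$. The operator $\G_I$ is symmetric. For $g\ge0$, the function $\G_Ig$ is non-negative and increases with $I$. For $I=(c-r,c+r)$, we have $\G_I1=\sqrt{r^2-(x-c)^2}$ in $I$.

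\item Let $u\in L^\infty(\R)$ satisfy $\Lfrac u=g$ in the sense of distributions in an open set, where $g$ is locally of class $C^{j,\gamma}$, with $j\ge0$ and $0<\gamma<1$. Then $u$ is locally of class $C^{j+1,\gamma}$ there, and the equation holds pointwise.

\item For bounded $\mu$, and bounded exterior data $\varphi$ vanishing near $\pm1$, the unique bounded solution of $\Lfrac u=\mu$ in $J$, $u=\varphi$ in $\R\setminus J$, that is continuous at $\pm1$ is given in $J$ by
$$
u(x)=\G\mu(x)+\frac1\pi\int_{|z|>1}\frac{s(x)}{\sqrt{z^2-1}}\,\frac{\varphi(z)}{|z-x|}\,dz .
$$

\item Let $1<p<\infty$. The Hilbert transform $\Hil g(x):=\frac1\pi\PV\int_\R\frac{g(y)}{x-y}\,dy$ is bounded in $L^p(\R)$, the truncated integrals converge in $L^p(\R)$, and $\Hil u'=\Lfrac u$ for $u\in W^{1,p}(\R)$. For real $g\in L^p(\R)$, the function $\frac1\pi\int_\R\frac{g(t)}{z-t}\,dt$ belongs to the Hardy space $H^p$ of the upper half-plane and has boundary values $\Hil g-ig$. It is continuous up to $\R$ if $g$ is H\"older continuous with compact support. Conversely, every $\phi\in H^p$ satisfies
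$$
\phi(z)=\frac1\pi\int_\R\frac{\im\phi(t)}{t-z}\,dt .
$$
\end{enumerate}

\end{document}
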